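\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A short proof of the abundance of SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
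Cao, Mi and Yang proved that SRB measures are abundant away from homoclinic tangencies, by constructing one on every partially hyperbolic attracting set whose center splits into one-dimensional bundles. We replace their construction by a volume estimate, which bounds from below the entropy of each component of a limit of iterated Lebesgue measures. It uses no random perturbations, invariant manifolds or hyperbolic times, and it applies to $C^1$ diffeomorphisms and to Lyapunov stable sets.
\end{abstract}

\tableofcontents

\section{Introduction}

The statistics of a hyperbolic attractor are governed by the measure constructed by Sinai, Ruelle and Bowen \cite{Sin72,Rue76,BoR75}. The program of Palis \cite{Pal05} asks for a similar description of most dynamical systems, and a first step is to show that such measures exist. Cao, Mi and Yang \cite{CMY18} took this step for diffeomorphisms away from homoclinic tangencies. The purpose of this paper is to give a short proof of their result.

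Let $M$ be a compact Riemannian manifold without boundary and let $f\in\Diff^1(M)$. All measures below are Borel probabilities, except for Hausdorff and Lebesgue measures. Denote by $\Sigma^+(x)$ the sum of the positive Lyapunov exponents at $x$, counted with multiplicity. We use the same notion of SRB measure as \cite{CMY18}.

\begin{Definition}
An invariant measure $\mu$ satisfies \emph{Pesin's entropy formula} if $h_\mu(f)=\int\Sigma^+\dd\mu$. If in addition $h_\mu(f)>0$, it is an \emph{SRB measure}.
\end{Definition}

When $f$ is $C^2$, an SRB measure has absolutely continuous conditional measures on unstable manifolds \cite{LeY85}.

A \emph{homoclinic tangency} is a non-transverse intersection between the stable and unstable manifolds of a hyperbolic periodic orbit. A diffeomorphism is \emph{essentially Morse--Smale} if it has finitely many sinks whose basins have a dense union. The main theorem of \cite{CMY18} is the following.

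\begin{theoremalph}\label{Thm:A}
Every $f\in\Diff^1(M)$ is a $C^1$ limit of diffeomorphisms with a homoclinic tangency, or of essentially Morse--Smale diffeomorphisms, or of $C^\infty$ diffeomorphisms with an ergodic SRB measure.
\end{theoremalph}

\begin{corollaryalph}\label{Cor:B}
Every $f\in\Diff^1(M)$ is a $C^1$ limit of diffeomorphisms with a homoclinic tangency, or of diffeomorphisms with a measure satisfying Pesin's entropy formula.
\end{corollaryalph}

Known results on generic dynamics reduce these statements to a question about partially hyperbolic sets. Let $\Lambda$ be a non-empty compact invariant set. A continuous invariant splitting $TM|_\Lambda=E\oplus F$ is \emph{dominated}, written $E\oplus_\succ F$, if there are $c>0$ and $\lambda\in(0,1)$ such that
$$\|Df^n|_{F(x)}\|\,\|(Df^n|_{E(x)})^{-1}\|\le c\lambda^n\qquad\text{for all }x\in\Lambda,\ n\ge1.$$
We consider splittings
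\begin{equation}\label{e.splitting}
TM|_\Lambda=E^u\oplus_\succ E^c_1\oplus_\succ\cdots\oplus_\succ E^c_k\oplus_\succ E^s,\qquad \dim E^c_i=1,\quad k\ge0,
\end{equation}
where $E^u$ is uniformly expanded, $E^s$ is uniformly contracted, and each sum $G_i=E^u\oplus E^c_1\oplus\cdots\oplus E^c_i$, $0\le i\le k$, dominates the sum of the remaining bundles.

The set $\Lambda$ is \emph{Lyapunov stable} if it has arbitrarily small open neighborhoods $U$ with $f(U)\subset U$. This holds when $\Lambda$ is \emph{attracting}, that is, when $\Lambda=\bigcap_{n\ge0}f^n(V)$ for an open set $V$ with $f(\overline V)\subset V$.

\begin{theoremalph}\label{Thm:C}
Let $f$ be a $C^1$ diffeomorphism and let $\Lambda$ be a Lyapunov stable set with a splitting \eqref{e.splitting} in which $E^u\ne0$. Then $\Lambda$ supports an ergodic SRB measure.
\end{theoremalph}

For $C^2$ diffeomorphisms and attracting sets this is \cite[Theorem C]{CMY18}, whose proof takes up most of that paper. The condition $E^u\neq0$ is implicit there; it is needed to exclude sinks. Our proof quotes only the theorem of Oseledets, Ruelle's inequality and the ergodic decomposition of entropy. The passage to Theorem~\ref{Thm:A} follows \cite{CMY18}. As in that paper, the \emph{finiteness} of the number of sinks is taken from an announced theorem of Crovisier, Pujals and Sambarino, for which we know of no published proof. Nothing else here depends on that theorem.

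The case $k=1$ of Theorem~\ref{Thm:C} was obtained for $C^2$ attracting sets by Cowieson and Young \cite{CoY05} with random perturbations, and for $C^1$ attracting sets by Crovisier, Yang and Zhang \cite{CYZ20} with unstable entropy. For general $k$, the proof in \cite{CMY18} combines random perturbations with Pesin blocks and a hierarchy of Gibbs $cu$-states. Burguet \cite{Bur24} gave a second proof, for $C^{1+\alpha}$ diffeomorphisms. It estimates the entropy of empirical measures along hyperbolic times and two weaker variants of them, using a Gibbs property from \cite{BuY23}. That method, recently extended by Cao and Mi \cite{CaM26}, also describes the basins of the measures, which ours does not.

Our starting point is the inequality $h_\mu(f)\ge\int\log|\det Df|_E|\dd\mu$ of Catsigeras, Cerminara and Enrich \cite{CCE15}, valid for a dominating bundle $E$ and a measure $\mu$ arising from Lebesgue typical orbits; see also \cite{Man81,YaC15}. By itself it does not give Theorem~\ref{Thm:C}. The components of $\mu$ may have different numbers of positive exponents, and an excess of entropy on one could hide a deficit on another. The new point is that, for the measure $\mu$ constructed in Section~\ref{Sec:limit}, the inequality holds for \emph{every component} once the exponents along $E$ are non-negative. We count orbit segments by entropy on the chosen component. Elsewhere we count them as in the proof of Ruelle's inequality \cite{Rue78}, which leaves no room for an excess. The two counts are combined by taking an average, a device familiar from universal coding.

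\section{Generic dynamics away from tangencies}\label{Sec:generic}

In this section we deduce Theorem~\ref{Thm:A} and Corollary~\ref{Cor:B} from Theorem~\ref{Thm:C}. Let $\mathcal O\subset\Diff^1(M)$ be the complement of the closure of the set of diffeomorphisms with a homoclinic tangency. A \emph{quasi attractor} is a chain recurrence class with arbitrarily small open neighborhoods $V$ such that $f(\overline V)\subset V$. We collect the published results that we need.

\begin{Theorem}\label{Thm:generic}
There is a dense $G_\delta$ set $\cR\subset\mathcal O$ such that each $f\in\cR$ has only hyperbolic periodic orbits and has the following properties.
\begin{enumerate}
\item {\rm(\cite[Proposition 1.7]{BoC04}, \cite{MoP02})} For $x$ in a dense $G_\delta$ subset of $M$, the set $\omega(x)$ is a quasi attractor.
\item {\rm(\cite[Theorem 1.1 and Corollary 1.6]{CSY15})} Each quasi attractor is a homoclinic class and has a splitting \eqref{e.splitting}, possibly with $E^u=0$.
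\item {\rm(\cite[Theorem 1.3]{Pot10})} If a Lyapunov stable homoclinic class is not a periodic orbit and has a splitting $E\oplus_\succ F$ with $\dim E=1$, then $E$ is uniformly expanded.
\end{enumerate}
\end{Theorem}

\begin{Proposition}\label{Pro:dichotomy}
For $f\in\cR$, either the union of the basins of the sinks is dense in $M$, or every diffeomorphism $C^1$-close to $f$ has an ergodic SRB measure.
\end{Proposition}

\begin{proof}
A hyperbolic periodic orbit which is a quasi attractor is a sink. So, by item~1, if the first alternative fails then some quasi attractor $\Lambda$ is not a periodic orbit. By item~2 it is a homoclinic class with a splitting \eqref{e.splitting}. If $E^u=0$, then $k\ge1$ since $\Lambda$ is not a sink, and $E^c_1$ is uniformly expanded by item~3. After renaming this bundle we may assume that $E^u\neq0$.

Take a small open neighborhood $V$ of $\Lambda$ with $f(\overline V)\subset V$. For $g$ close to $f$ we still have $g(\overline V)\subset V$. Domination and uniform expansion and contraction persist \cite[Appendix B]{BDV05}, so the attracting set $\bigcap_{n\ge0}g^n(V)$ has a splitting of the same type. Theorem~\ref{Thm:C} applies to it.
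\end{proof}

The measure on a sink satisfies Pesin's entropy formula, so Corollary~\ref{Cor:B} follows. For Theorem~\ref{Thm:A} we add the announced result mentioned in the introduction, in the form used in \cite[Theorem 2.3]{CMY18}.

\begin{Theorem}[Crovisier--Pujals--Sambarino \cite{CPS}]\label{Thm:CPS}
The diffeomorphisms in a dense $G_\delta$ subset of $\mathcal O$ have finitely many sinks.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
A diffeomorphism outside $\mathcal O$ satisfies the first alternative. One in $\mathcal O$ is a limit of diffeomorphisms in $\cR$ with finitely many sinks. By Proposition~\ref{Pro:dichotomy}, each of these is essentially Morse--Smale or is a limit of $C^\infty$ diffeomorphisms with an ergodic SRB measure.
\end{proof}

\section{Limits of Lebesgue measures and their components}\label{Sec:limit}

Let $\Lambda$ be a Lyapunov stable set of $f\in\Diff^1(M)$, and put $m=\dim M$. Fix $a\in\Lambda$ and a diffeomorphism $\theta$ from a neighborhood of $0$ in $\RR^m$ onto a neighborhood of $a$, with $\theta(0)=a$. For large $n$, let $\sigma_n$ be the image under $\theta$ of the normalized Lebesgue measure on $[0,1/n]^m$. Fix a weak-$*$ accumulation point $\mu$ of the sequence
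$$\mu_n=\frac1n\sum_{j=0}^{n-1}f^j_*\sigma_n.$$
The measure $\mu$ is invariant. It is supported on $\Lambda$, because each forward invariant neighborhood of $\Lambda$ has full $\mu_n$-measure for large $n$.

The proof of the next theorem is given in Sections~\ref{Sec:weights} and~\ref{Sec:geometry}.

\begin{Theorem}\label{Thm:component}
Assume that $TM|_\Lambda=E\oplus_\succ F$, with $d=\dim E\ge1$ and $E(a)=D\theta(0)(\RR^d\times\{0\})$. Assume that all the Lyapunov exponents along $E$ are non-negative $\mu$-almost everywhere. Then for every invariant Borel set $Z$ with $\mu(Z)>0$, the measure $\nu=\mu|_Z/\mu(Z)$ satisfies
$$h_\nu(f)\ge\int\log|\det Df|_E|\dd\nu.$$
\end{Theorem}

Theorem~\ref{Thm:C} follows by choosing the right bundle $G_i$. The index is selected as in \cite{CMY18,Bur24}.

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Choose $\theta$ so that $G_i(a)=D\theta(0)(\RR^{\dim G_i}\times\{0\})$ for all $0\le i\le k$, and construct $\mu$ as above. Let $i$ be the largest index such that all the exponents along $G_i$ are non-negative $\mu$-almost everywhere; the index $0$ has this property.

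If $i=k$, put $Z=\Lambda$. If $i<k$, let $Z$ be the set where the exponent along the line $E^c_{i+1}$ is negative; then $\mu(Z)>0$ by the maximality of $i$. In both cases, at almost every point of $Z$ the exponents along $G_i$ are non-negative and, by domination, all the others are negative. Theorem~\ref{Thm:component} gives
$$h_\nu(f)\ge\int\log|\det Df|_{G_i}|\dd\nu=\int\Sigma^+\dd\nu.$$
Both $h_\nu(f)$ and $\int\Sigma^+\dd\nu$ are averages of the same quantities over the ergodic components $\zeta$ of $\nu$ \cite[Theorem 8.4]{Wal82}. Ruelle's inequality \cite{Rue78} states that $h_\zeta(f)\le\int\Sigma^+\dd\zeta$. Hence equality holds for almost every $\zeta$. The common value is positive because $E^u\ne0$, so almost every $\zeta$ is an ergodic SRB measure.
\end{proof}

\section{Weights and the entropy of components}\label{Sec:weights}

From now on we are in the setting of Theorem~\ref{Thm:component}. Its statement does not depend on the Riemannian metric, so we embed $M$ in some $\RR^q$ and use the induced one. Let $\cH$ be the $d$-dimensional Hausdorff measure, normalized to be the Lebesgue measure on $d$-planes. Recall that an $A$-Lipschitz map multiplies $\cH$ by at most $A^d$.

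For $z\in\Lambda$, let $p_z:\RR^q\to E(z)$ be the projection with kernel $F(z)\oplus(T_zM)^\perp$. It depends continuously on $z$. Put $K=\max_{z\in\Lambda}\|p_z\|\ge1$.

\subsection{Pieces and weights}

A \emph{scale} is a pair $(\delta,U)$, where $\delta>0$ and $U\subset M$ is an open neighborhood of $\Lambda$ such that $f(U)\subset U$ and every point of $U$ is at distance less than $\delta$ from $\Lambda$. By Lyapunov stability there is a scale for each $\delta$.

\begin{Definition}
Fix a scale. A \emph{piece} based at $z\in\Lambda$ is a Borel set $S\subset U\cap B(z,2\delta)$ such that
\begin{equation}\label{e.cone}
|x-y-p_z(x-y)|\le|p_z(x-y)|\qquad\text{for all }x,y\in S.
\end{equation}
For a Borel function $\varphi\ge0$ on $M$, put $\|\varphi\|_*=\sup_S\int_S\varphi\dd\cH$, where $S$ runs over all pieces. A Borel function $\psi\ge0$ is a \emph{weight of length $t\geq 1$} if
$$\|\psi\cdot(\varphi\circ f^t)\|_*\le\|\varphi\|_*\qquad\text{for every Borel function }\varphi\ge0.$$
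\end{Definition}

By \eqref{e.cone}, the map $x\mapsto p_z(x-z)$ is injective on $S$ and has a $2$-Lipschitz inverse. Its image lies in a ball of radius $2K\delta$ in $E(z)$, so $\|1\|_*<\infty$. Two rules are immediate from the definition.
\begin{itemize}
\item[(W1)] A convex combination of weights of length $t$ is a weight of length $t$.
\item[(W2)] If $\psi$ and $\psi'$ are weights of lengths $t$ and $t'$, then $\psi\cdot(\psi'\circ f^t)$ is a weight of length $t+t'$.
\end{itemize}

The next lemma is the only place where the construction of $\mu$ is used.

\begin{Lemma}\label{Lem:mean}
Let $\psi$ be a weight at some scale. If $\log\psi$ is bounded and is continuous at $\mu$-almost every point, then $\int\log\psi\dd\mu\le0$.
\end{Lemma}

\begin{proof}
Let $t$ be the length of $\psi$. Cut the cube $[0,1/n]^m$ into the slices $I=[0,1/n]^d\times\{y\}$. For $0\le r<t$, the map $f^r\circ\theta$ is $C^1$, and its derivative at $0$ sends $\RR^d\times\{0\}$ isomorphically onto $E(f^r(a))$. So there is $A>0$ such that, for all large $n$, all $r<t$ and all slices $I$, the set $S=f^r(\theta(I))$ is a piece based at $f^r(a)$ and the inverse map $S\to I$ is $A$-Lipschitz. By Fubini's theorem,
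$$\int\Psi\circ f^r\dd\sigma_n\le(An)^d\,\|\Psi\|_*\qquad\text{for every Borel function }\Psi\ge0.$$
Take $\Psi=\prod_{j=0}^{s-1}\psi\circ f^{jt}$ with $s=\lfloor n/t\rfloor$. By (W2) we have $\|\Psi\|_*\le\|1\|_*$, and Jensen's inequality gives
$$\sum_{j=0}^{s-1}\int\log\psi\circ f^{jt+r}\dd\sigma_n\le\log\big((An)^d\|1\|_*\big).$$
Now sum over $0\le r<t$. The times $jt+r$ cover $\{0,\dots,n-1\}$ with fewer than $t$ exceptions, so
$$\int\log\psi\dd\mu_n\le\frac tn\Big(\log\big((An)^d\|1\|_*\big)+\sup|\log\psi|\Big).$$
The right side tends to $0$. The left side tends to $\int\log\psi\dd\mu$ along the subsequence defining $\mu$.
\end{proof}

\subsection{Two kinds of weights: the proof of Theorem~\ref{Thm:component}}

Given $\ell\ge1$, put $g=f^\ell$ and, for $z\in\Lambda$,
$$L_z=Dg|_{E(z)},\qquad J(z)=|\det L_z|,\qquad R(z)=\big(1+\|L_z^{-1}\|\big)^d.$$
Extend $J$ and $R$ to positive continuous functions on $M$. The following proposition is proved in Section~\ref{Sec:geometry}.

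\begin{Proposition}\label{Pro:weights}
There is $C\ge1$, independent of $\ell$, with the following property. For every large $\ell$ there are a scale and a finite Borel partition $\cP$ of $M$, whose atoms have boundaries of zero $\mu$-measure, such that the functions
$$\frac JC\cdot(\one_P\circ g)\quad(P\in\cP)\qquad\text{and}\qquad\frac1{CR}$$
are weights of length $\ell$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:component}]
Fix a large $\ell$ and apply Proposition~\ref{Pro:weights}. For $N\ge1$ put
$$\cQ=\bigvee_{j=1}^Ng^{-j}\cP,\qquad J_N=\prod_{j=0}^{N-1}J\circ g^j,\qquad R_N=\prod_{j=0}^{N-1}R\circ g^j.$$
By (W2), the functions $C^{-N}J_N\one_Q$, for $Q\in\cQ$, and $C^{-N}/R_N$ are weights of length $N\ell$. By (W1), so are
$$\psi_1=C^{-N}J_N\sum_{Q\in\cQ}\nu(Q)\one_Q,\qquad\psi_2=\frac{C^{-N}}{R_N}\qquad\text{and}\qquad\psi=\frac{\psi_1+\psi_2}2.$$
The function $\log\psi$ is bounded, since $\psi_2$ is positive and continuous. It is continuous off the boundaries of the atoms of $\cQ$, which have zero $\mu$-measure. We apply Lemma~\ref{Lem:mean}, using $\psi\ge\psi_1/2$ on $Z$ and $\psi\ge\psi_2/2$ on $M\setminus Z$. As $Z$ is invariant,
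\begin{align*}
\log2&\ge\int_Z\log\psi_1\dd\mu+\int_{M\setminus Z}\log\psi_2\dd\mu\\
&=-N\log C+\mu(Z)\Big(N\int\log J\dd\nu-H_\nu(\cQ)\Big)-N\int_{M\setminus Z}\log R\dd\mu.
\end{align*}
Here $\int\log J\dd\nu=\ell\int\log|\det Df|_E|\dd\nu$, and $H_\nu(\cQ)/N$ tends to $h_\nu(g,\cP)\le\ell h_\nu(f)$. Divide by $N\ell$ and let $N\to\infty$. Since $R\ge1$ on $\Lambda$, we obtain
$$\mu(Z)\Big(\int\log|\det Df|_E|\dd\nu-h_\nu(f)\Big)\le\frac{\log C}\ell+d\int\frac1\ell\log\big(1+\|(Df^\ell|_E)^{-1}\|\big)\dd\mu.$$
Finally let $\ell\to\infty$. The last integrand is bounded uniformly in $\ell$. It tends to $0$ almost everywhere, because $-\frac1\ell\log\|(Df^\ell|_E)^{-1}\|$ tends to the smallest exponent along $E$, which is non-negative. Thus the right side tends to $0$, and the theorem follows.
\end{proof}

\section{The image of a piece}\label{Sec:geometry}

It remains to prove Proposition~\ref{Pro:weights}. The point is that, on a piece, $g$ differs from a linear map by a $2$-bi-Lipschitz map.

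\begin{proof}[Proof of Proposition~\ref{Pro:weights}]
Put $\eta=1/(5K)$. Extend $g$ to a tubular neighborhood of $M$ by composing it with the nearest point retraction onto $M$, so that $Dg(z)$ vanishes on $(T_zM)^\perp$. By domination, for every large $\ell$,
\begin{equation}\label{e.dom}
|Dg(z)v|\le\tfrac\eta2\|L_z^{-1}\|^{-1}|v|\qquad\text{for all }z\in\Lambda,\ v\in\ker p_z.
\end{equation}
Fix such an $\ell$. By uniform continuity, choose a scale $(\delta,U)$ with $\delta$ so small that, for all $z,z'\in\Lambda$ and $x,y\in M\cap B(z,2\delta)$,
\begin{itemize}
\item[(i)] $|g(x)-g(y)-Dg(z)(x-y)|\le\frac\eta4\|L_z^{-1}\|^{-1}|x-y|$;
\item[(ii)] $J(x)\le2J(z)$ and $R(z)\le2R(x)$;
\item[(iii)] $\|p_{z'}-p_{g(z)}\|\le\eta$ whenever $|z'-g(x)|<\delta$.
\end{itemize}
Let $\cP$ be the partition of $M$ induced by a grid of half-open cubes of diameter $\delta$ in $\RR^q$, translated so that its walls have zero $\mu$-measure. A ball of radius $2\delta$ meets at most $C_0$ atoms, where $C_0$ depends only on $q$.

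Let $S$ be a piece based at $z$. Write $L=L_z$ and $\pi(x)=p_z(x-z)$. For $x,y\in S$ put
$$u=\pi(x)-\pi(y),\qquad w=g(x)-g(y).$$
By \eqref{e.cone}, $x-y=u+v$ with $v\in\ker p_z$ and $|v|\le|u|$. Hence \eqref{e.dom} and (i) give
\begin{equation}\label{e.linear}
|w-Lu|\le\eta\|L^{-1}\|^{-1}|u|\le\eta|Lu|.
\end{equation}
We draw three consequences.

\medskip\noindent\emph{Step 1. For each $P\in\cP$, the set $g(S)\cap P$ is a piece.}
We may assume that it is not empty. Since $g(S)\subset U$, some $z'\in\Lambda$ is at distance less than $\delta$ from a point of $g(S)\cap P$. Then $P\subset B(z',2\delta)$. As $Lu\in E(g(z))$, we get from \eqref{e.linear} and (iii) that
$$|p_{z'}w-Lu|\le|p_{z'}(w-Lu)|+|(p_{z'}-p_{g(z)})Lu|\le(K+1)\eta|Lu|\le\tfrac25|Lu|.$$
Also $|w-Lu|\le\frac15|Lu|$. Therefore $|w-p_{z'}w|\le\frac35|Lu|\le|p_{z'}w|$, which is \eqref{e.cone} at $z'$.

\medskip\noindent\emph{Step 2. The growth of volume.}
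For $x\in S$, the maps $\pi(x)\mapsto x$ and $g(x)\mapsto L\pi(x)$ are $2$-Lipschitz, by \eqref{e.cone} and \eqref{e.linear} respectively. So every Borel set $Y\subset S$ satisfies
$$J(z)\,\cH(Y)\le2^d\,\cH(L\pi(Y))\le4^d\,\cH(g(Y)).$$
Together with Step 1, this shows that for every Borel function $\varphi\ge0$ and every $P\in\cP$,
\begin{equation}\label{e.atom}
J(z)\int_S(\one_P\varphi)\circ g\dd\cH\le4^d\int_{g(S)\cap P}\varphi\dd\cH\le4^d\|\varphi\|_*.
\end{equation}
By (ii), the function $C^{-1}J\cdot(\one_P\circ g)$ is a weight for any $C\ge2\cdot4^d$.

\medskip\noindent\emph{Step 3. The number of atoms that meet $g(S)$.}
Choose $x_1,\dots,x_\kappa\in S$ such that the points $L\pi(x_j)$ form a maximal $\delta$-separated subset of $L\pi(S)$. The open balls of radius $\delta/2$ around these points in $E(g(z))$ are disjoint. They lie in the image under $L$ of the ball of radius $2K\delta+\|L^{-1}\|\delta/2$ in $E(z)$. Comparing volumes, we find
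$$\kappa\le J(z)\big(4K+\|L^{-1}\|\big)^d\le(4K)^dJ(z)R(z).$$
By \eqref{e.linear}, the balls $B(g(x_j),2\delta)$ cover $g(S)$. So $g(S)$ meets at most $C_0\kappa$ atoms. Summing \eqref{e.atom} over these atoms gives
$$\int_S\varphi\circ g\dd\cH\le C_0(16K)^dR(z)\,\|\varphi\|_*.$$
By (ii), the function $1/(CR)$ is a weight for $C=2C_0(16K)^d$. This constant is at least $2\cdot4^d$ and does not depend on $\ell$.
\end{proof}

\end{document}
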